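\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathbf{e}}
\begin{document}

\title{Almost global synchronization of Josephson junction series arrays
beyond weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unaveraged equations for $N$ identical Josephson junctions of
negligible capacitance, connected in series and shunted by a common load. For
an inductor-resistor load we prove that the in-phase oscillation attracts
almost every initial condition. This holds for every $N$, every positive
inductance and resistance, and every bias above the critical current. Random
initial phases lock in a time of order at most $\log N$. With a capacitor in
the load, the phases still lock from almost every initial condition in three
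cases: the capacitance exceeds an explicit threshold, the bias is large, or
the coupling is weak and the junctions run above the load resonance. With a
resistor-capacitor load, distinct phases never lock, at any coupling strength.
\end{abstract}

\section{Introduction}

A series array of Josephson junctions is a useful source of radiation only if
its junctions oscillate in phase \cite{Jain,Hadley}. Their initial phases
cannot be prepared, so one wants the in-phase state to attract essentially
all initial conditions. The question is also a basic one for the theory of
coupled oscillators, since a common load provides an exact physical
realization of all-to-all coupling.

At weak coupling the answer comes from averaging. Extending the method of
\cite{SSW}, Wiesenfeld and Swift \cite{WiS} reduced an array of $N$ identical
zero-capacitance junctions with an inductor-resistor-capacitor (LRC) load to
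\begin{equation}
\dot\psi_k=1+\frac{\kappa}{N}\sum_{j=1}^N\cos(\psi_j-\psi_k-\del).
\label{avg}
\end{equation}
Their formula for $\del$ makes the in-phase state stable when the junction
frequency $\om$ exceeds the load resonance $\om_0$, that is, when the load is
inductive. Watanabe and Strogatz \cite{WaS} determined the global dynamics of
Eq.~(\ref{avg}). Later perturbation theories included disorder \cite{WCS} and
junction capacitance \cite{CS,WaSw}.

Much less is known at strong coupling. The exact equations have $N-3$
constants of motion \cite{WaS,MMS}, but the remaining dynamics can be chaotic
even for a resistive load \cite{Golomb,MMS}. Strogatz and Mirollo \cite{SM}
found the linear stability of the splay state for $N=\infty$. Marvel and
Strogatz \cite{MS} obtained global phase portraits for a resistive load,
again for $N=\infty$ and on a special invariant submanifold. Vlasov and
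Pikovsky \cite{VP} computed the in-phase stability boundary for an LRC load
numerically and found regions of bistability. We know of no earlier theorem
on global synchronization of a finite, oscillating array of this kind at
strong coupling.

Here we prove such a theorem: {\em with an inductor-resistor (LR) load, the
in-phase oscillation attracts almost every initial condition, whatever the
number of junctions and the strength of the coupling.} It follows from the
estimate
\begin{equation}
\mathbb E\Bigl[1-\Bigl|\frac1N\sum_{k}e^{i\phi_k(t)}\Bigr|^2\Bigr]
\le KN^2e^{-\sigma t}
\label{target}
\end{equation}
for random initial phases, where $K$ and $\sigma>0$ are independent of $N$
when the load per junction is fixed. Section~\ref{sec:main} derives this
estimate, allowing also a sufficiently large load capacitor.
Section~\ref{sec:res} treats the whole range $\om>\om_0$ of \cite{WiS} at weak
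coupling, and every LRC load at large bias. Section~\ref{sec:states} gives the
consequences for periodic states and a converse for capacitive loads.

Our method is to show that a weighted volume of initial phases grows
exponentially. The use of volume in place of a Lyapunov function goes back to
Rantzer \cite{Rantzer}, and related arguments have been applied to phase
models \cite{Kudeyt,Ryoo}. Our weight is built from the Lyapunov function of
\cite{WaS}. The obstacle for a circuit is that the load contracts volume. The
main new step is to factor out this contraction exactly and determine the
sign of what remains.

\section{Derivation of the synchronization estimate}
\label{sec:main}

Let $N\ge2$ junctions, each with resistance $R_J$ and critical current $I_c$,
be biased by a constant current $I_b>I_c$ and shunted by a series combination
of $L$, $R$ and $C$. The phases $\phi_k$ and load charge $Q$ obey
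\[
\frac{\hbar}{2eR_J}\dot\phi_k+I_c\sin\phi_k+\dot Q=I_b,\qquad
L\ddot Q+R\dot Q+\frac QC=\frac{\hbar}{2e}\sum_j\dot\phi_j .
\]
Put $\om_c=2eR_JI_c/\hbar$ and
\[
\alpha=\frac{I_b}{I_c},\quad \eps=\frac{NR_J}{L\om_c},\quad
\nu=\frac{R}{L\om_c},\quad \gamma=\eps+\nu,\quad
\om_0^2=\frac1{LC\om_c^2},\quad \om=\sqrt{\alpha^2-1}.
\]
Apart from $\nu$, these are the parameters of \cite{WiS}, where the coupling
$\eps$ is assumed small. Let $J$ be the load current in units of $I_c$, and
let $U=Q/(LCI_c\om_c)$. With time in units of $1/\om_c$,
\begin{equation}
\dot\phi_k=P_k-J,\qquad \dot J=-\gamma J-U+\eps\av P,\qquad
\dot U=\om_0^2J .
\label{circuit}
\end{equation}
Here $P_k=\alpha-\sin\phi_k>0$, and angular brackets denote the mean over the
junctions. The voltage per junction is $V=\av{\dot\phi}$. The LR load is the
case $\om_0=0$, $U\equiv0$; for that load $U$ is to be deleted from every
list of variables.

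The letter $K$ denotes positive constants that may depend on
$\alpha,\eps,\nu,\om_0$ and on a given bounded set of initial load states,
but not on $N$, $t$ or the initial phases. The load is a stable linear system
with bounded forcing, so $|J|,|U|\le K$ for $t\ge0$.

Write $c_k=\cos\phi_k$, $Z=X+iY=\av{e^{i\phi}}$ and
$s_{jk}=|e^{i\phi_j}-e^{i\phi_k}|$. We measure the spread of the phases by
\[
D=1-|Z|^2=\frac1{N^2}\sum_{j<k}s_{jk}^2,\qquad
\Pi=\prod_{j<k}s_{jk},\qquad S=\Pi^{2/[N(N-1)]}.
\]
Equation (\ref{circuit}) gives $\dot s_{jk}=-\frac12(c_j+c_k)s_{jk}$. Hence
distinct phases stay distinct, and
\begin{equation}
\dot S=-XS,\qquad |\dot D|\le2D .
\label{Sdot}
\end{equation}
We say that the array {\em synchronizes at rate} $\sigma>0$ if
\[
\limsup_{t\to\infty}t^{-1}\log D(t)\le-\sigma
\]
for Lebesgue almost every initial condition.

For the rest of this section assume $\nu>0$ and $2\om_0\le\nu$. Fix $J(0)$,
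let $U(0)$ range over a bounded interval, and consider the map
\[
F_t:\ (\phi(0),U(0))\longmapsto(\phi(t),U(t)),\qquad \phi\in\mathbb T^N .
\]
We shall show that $F_t$ is one-to-one and bound its Jacobian determinant
$\Delta(t)$ from below.

The linearization of Eq.~(\ref{circuit}) is
\begin{equation}
\del\dot\phi_k=-c_k\del\phi_k-\del J,\quad
\del\dot J=-\gamma\,\del J-\del U-\eps\av{c\,\del\phi},\quad
\del\dot U=\om_0^2\,\del J .
\label{var}
\end{equation}
Introduce the linear form $W=\del J+\eps\av{z\,\del\phi}+\eta\,\del U$.
Substitution shows that $\dot W=-\mu W$ provided
\begin{equation}
\dot z_k=c_k(1+z_k)-\mu z_k,\qquad \dot\eta=1-\mu\eta,\qquad
\mu=\gamma+\eps\av z-\om_0^2\eta .
\label{ric}
\end{equation}
We take $z_k(0)=\eta(0)=0$. In terms of $x_k=1+z_k$ and
$r=\nu-\om_0^2\eta$,
\begin{equation}
\dot x_k=c_kx_k+\mu(1-x_k),\qquad \mu=r+\eps\av x .
\label{xeq}
\end{equation}

These Riccati equations do not blow up. As long as $x_k\ge0$ and
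$0\le\eta\le2/\nu$, we have $\nu/2\le r\le\nu$. Then $\dot x_k=\mu>0$ at
$x_k=0$, so the $x_k$ stay positive and $\mu>\nu/2$. Consequently
$\dot\eta<0$ at $\eta=2/\nu$, while $\dot\eta=1$ at $\eta=0$. Finally, since
$\mu>\eps\av x$, the derivative $d\av x/dt\le\av x-\mu(\av x-1)$ is negative
when $\av x\ge1+1/\eps$. Thus for all $t\ge0$,
\begin{equation}
x_k>0,\qquad \av x\le1+\frac1\eps,\qquad \frac\nu2\le r\le\nu,\qquad
\frac\nu2\le\mu\le\gamma+1 .
\label{cone}
\end{equation}
This argument uses only that the $c_k(t)$ are continuous with $|c_k|\le1$.

It follows that $F_t$ is one-to-one. Suppose two solutions have the same
$J(0)$ and the same $(\phi,U)$ at time $t_1$. Lift their phases to the real
line so that the lifts agree at $t_1$. Their difference satisfies
Eq.~(\ref{var}) with $c_k$ replaced by a difference quotient of the sine,
which lies in $[-1,1]$. The corresponding $W$ vanishes at $t=0$, hence at
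$t_1$. So the currents also agree at $t_1$, and the solutions coincide.

To find $\Delta$, use $(\del\phi,\del U,W)$ as tangent coordinates. This
change has determinant one and is the identity at $t=0$. The linearized flow
becomes block triangular, with diagonal blocks given by the derivative of
$F_t$ and by $\exp(-\int_0^t\mu)$. The trace of Eq.~(\ref{var}) is
$-\gamma-NX$, so Liouville's formula gives
\begin{equation}
\Delta(t)=\exp\int_0^t(\mu-\gamma-NX)\,d\tau .
\label{jac}
\end{equation}

The key step is to bound $\mu-\gamma$ from below. Set $\theta=\eps/\gamma$,
so that $(1-\theta)\eps=\theta\nu$ and $\gamma-\theta\eps=(1+\theta)\nu$.
From Eq.~(\ref{xeq}), $d\av{\log x}/dt=X+\mu(\av{1/x}-1)$. Therefore
\begin{align}
&\mu-\gamma-\theta X+\theta\frac{d}{dt}\av{\log x}\nonumber\\
&\qquad=(1-\theta)r-\gamma+\theta\nu\av x+\theta r\av{1/x}
+\theta\eps\av x\av{1/x}\nonumber\\
&\qquad\ge\theta r\av{z^2/x}-(1+\theta)(\nu-r)\nonumber\\
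&\qquad\ge\frac{\theta\nu}{2}\av{z^2/x}-\frac{4\om_0^2}{\nu}.
\label{key}
\end{align}
The first inequality uses $\nu\ge r$, $\av x\av{1/x}\ge1$ and
$x+1/x=2+z^2/x$. For an LR load the right side is nonnegative along every
trajectory. We next show that the rotation of the phases keeps its time
average away from zero.

We need two elementary bounds on the motion: for some $t_0\le K$,
\begin{equation}
|\dot\phi_k|\le\alpha+3\quad(t\ge t_0),\qquad
\int_0^tV\,d\tau\ge\frac\nu\gamma(\alpha-1)t-K .
\label{apriori}
\end{equation}
For an LR load, $J$ approaches the interval
$[\theta(\alpha-1),\theta(\alpha+1)]$ exponentially. Also
$\int J-\theta\int\av P$ is bounded. These facts give (\ref{apriori}).

With a capacitor, $\int J$ is bounded because $U$ is, which gives the second
bound. For the first, note that up to a decaying transient
$J=-\eps\int_0^t\dot E(t-\tau)Y(\tau)\,d\tau$, where
$\ddot E+\gamma\dot E+\om_0^2E=0$, $E(0)=0$ and $\dot E(0)=1$. Whenever
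$\gamma>2\om_0$, the function $E$ rises to a single maximum and then decreases
to zero. The maximum is at most $1/\gamma$, because
$\dot E+\gamma E+\om_0^2\int_0^tE=1$. Hence $\int_0^\infty|\dot E|\le2/\gamma$
and
\begin{equation}
|J|\le2\eps/\gamma+o(1)\qquad(t\to\infty),
\label{Jbound}
\end{equation}
uniformly in $N$ and the phases. As $\eps<\gamma$, this proves
(\ref{apriori}).

The derivative of $\phi_k/2+(\sin2\phi_k)/4$ is $c_k^2\dot\phi_k$, so
(\ref{apriori}) implies
\[
\int_0^t\av{c^2}\,d\tau\ge\frac{\nu(\alpha-1)}{2\gamma(\alpha+3)}\,t-K .
\]
On the other hand, Eqs.~(\ref{ric}), (\ref{cone}) and (\ref{apriori}) give,
for $t\ge t_0$,
\[
c_k^2=\frac{d}{dt}(c_kz_k)-z_k(\dot c_k+c_k^2-\mu c_k)
\le\frac{d}{dt}(c_kz_k)+(\alpha+\gamma+5)|z_k| .
\]
Since $\av{|z|}\le2+1/\eps$, we conclude that
\begin{equation}
\int_0^t\av{|z|}\,d\tau\ge\zeta t-K,\qquad
\zeta=\frac{\nu(\alpha-1)}{2\gamma(\alpha+3)(\alpha+\gamma+5)} .
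\label{zeta}
\end{equation}
By the Cauchy--Schwarz inequality,
\[
(1+1/\eps)\av{z^2/x}\ge\av{|z|}^2\ge2\zeta\av{|z|}-\zeta^2 .
\]
Also $\av{\log x}$ starts at zero and never exceeds $\log(1+1/\eps)$.
Integrating (\ref{key}) now yields
\begin{equation}
\int_0^t(\mu-\gamma-\theta X)\,d\tau\ge\sigma t-K,\qquad
\sigma=\frac{\eps^2\nu\zeta^2}{2\gamma(1+\eps)}-\frac{4\om_0^2}{\nu}.
\label{sigma}
\end{equation}
Note that $\sigma>0$ implies our standing assumption $2\om_0\le\nu$. Combining
Eqs.~(\ref{Sdot}), (\ref{jac}) and (\ref{sigma}), we obtain for distinct
phases
\begin{equation}
\Delta(t)\ge\frac1K\left(\frac{S(t)}{S(0)}\right)^{N-\theta}e^{\sigma t}.
\label{growth}
\end{equation}

Thus volume weighted by $S^{\theta-N}$ grows exponentially. The weight is
singular whenever two phases meet, and we must check that such partial
clusters have only finite weighted volume. Let $dm$ be normalized Lebesgue
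measure on $\mathbb T^N$. Dyson's integral \cite{Dyson} states that
\[
\int\Pi^\beta dm=\frac{\Gamma(1+\beta N/2)}{\Gamma(1+\beta/2)^N},
\qquad\beta\ge0 .
\]
We combine it with a standard integration by parts. The vector field
$f_k=\sum_j\sin(\phi_j-\phi_k)$ has divergence $N-N^2|Z|^2$, and the
derivative of $\log\Pi$ along it is $-\frac12(N-1)N^2|Z|^2$. For $\beta\ge2$,
the identity $\int\mathrm{div}(\Pi^\beta f)\,dm=0$ therefore gives
\begin{equation}
\int D\,\Pi^\beta dm=\frac{N-1}{N}\,
\frac{\Gamma(2+\beta N/2)}{[1+\beta(N-1)/2]\,\Gamma(1+\beta/2)^N}.
\label{dyson}
\end{equation}
Hadamard's inequality for the Vandermonde determinant gives $\Pi\le N^{N/2}$.
So the left side is $N^{\beta N/2}$ times the Laplace transform of a positive
measure on $[0,\infty)$. By Landau's theorem \cite{Widder}, such a transform
is singular at the real point of its axis of convergence. The right side is
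analytic at every real $\beta>-2/(N-1)$. Hence the integral converges, and
Eq.~(\ref{dyson}) holds, throughout that range.

For any $0<\theta\le1$ we may thus take $\beta=-2(N-\theta)/[N(N-1)]$. Then
$1+\beta(N-1)/2=\theta/N$, $2+\beta N/2\in[\theta,1]$ and
$1+\beta/2\in(0,1)$. Since $1\le\Gamma(s)\le1/s$ on $(0,1]$,
\begin{equation}
\int D\,S^{\theta-N}dm\le\frac{N}{\theta^2},\qquad
S^{N-\theta}\le N^{N/(N-1)}\le2N .
\label{weight}
\end{equation}

By (\ref{growth}) and the second of these bounds,
\[
D(t)\le2NKe^{-\sigma t}\,D(t)S(t)^{\theta-N}\Delta(t).
\]
Integrate over $(\phi(0),U(0))$ and change variables by the one-to-one map
$F_t$. Its image lies in $\mathbb T^N\times[-K,K]$, so (\ref{weight}) gives
\begin{equation}
\mathbb E\,D(t)\le KN^2e^{-\sigma t}.
\label{main}
\end{equation}
The expectation is over independent uniform initial phases and, if there is a
capacitor, over $U(0)$ uniform in the chosen interval. This is
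Eq.~(\ref{target}).

For each $\sigma'<\sigma$, the sum $\sum_{n\ge0}e^{\sigma'n}D(n)$ has finite
expectation and so is finite almost everywhere. The bound $|\dot D|\le2D$
covers the times between integers. Since $J(0)$ and the interval were
arbitrary, we have proved our main result.

\medskip\noindent
{\bf (A)} {\em Let $\alpha>1$, $\eps>0$ and $\nu>0$ be arbitrary, and let
$\zeta$ be given by Eq.~(\ref{zeta}). Suppose the load has no capacitor, or
more generally that
\begin{equation}
\om_0^2<\frac{\eps^2\nu^2\zeta^2}{8\gamma(1+\eps)} .
\label{cond}
\end{equation}
Then for every $N\ge2$ the estimate (\ref{main}) holds, and the array
synchronizes at the rate $\sigma>0$ of Eq.~(\ref{sigma}).}
\medskip

Because $s_{jk}^2\le N^2D$, Markov's inequality also bounds the locking time.
At any time beyond $(4\log N+\mathrm{const})/\sigma$, all phase differences
are within a prescribed tolerance, with a prescribed probability less than
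one.

\section{Extension up to the load resonance}
\label{sec:res}

For a smaller capacitor we factor out both load variables. Fix $\gamma>0$ and
$\om_1>\om_0>0$, and suppose
\begin{equation}
\om\ge\om_1,\qquad 0<\eps\le\eps_0\sqrt\om ,
\label{range}
\end{equation}
with $\eps_0$ to be chosen small. The case $R=0$ is now allowed. In this
section the constants implied by $O(\cdot)$ depend only on
$\gamma,\om_0,\om_1$. Put $\xi=\eps/\om$, and note that $\xi=O(\eps_0)$,
$|P-\om|\le2$ and $1/P=O(1/\om)$.

We use the natural angle $\psi(\phi)$ of \cite{SSW,WiS}. With $b=\alpha-\om$,
it satisfies
\begin{equation}
\frac{d\psi}{d\phi}=\frac\om P,\qquad
P=\frac{\om^2}{\alpha-\cos\psi}=\om\sum_{n\in\mathbb Z}b^{|n|}e^{in\psi},
\qquad\frac{\cos\phi}{P}=\frac{\sin\psi}{\om}.
\label{natural}
\end{equation}
The load vector $w=(J,\eps\om-U)^T$ obeys
\[
\dot w=Bw+\eps\av{P-\om}\ee,\qquad
B=\begin{pmatrix}-\gamma&1\\-\om_0^2&0\end{pmatrix},\qquad
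\ee=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Choose a norm on $\mathbb R^2$ in which $\|e^{Bt}\|\le e^{-2at}$ for $t\ge0$,
with $a>0$.

First we show that the load current becomes small. The periodic function
$G(\phi)=\int_0^\phi(1-\om/P)\,d\phi$ and its derivative $G'$ are $O(1/\om)$.
The vector $\tilde w=w-\eps\av G\ee$ satisfies
\[
\dot{\tilde w}=Bw+\eps J\av{G'}\ee=B\tilde w+O(\xi)(1+|\tilde w|).
\]
For small $\eps_0$, Gronwall's inequality gives
\begin{equation}
|w(t)|\le K_1\bigl(|w(0)|e^{-at}+\xi\bigr),\qquad K_1=O(1).
\label{wbound}
\end{equation}
Every solution therefore ends up in the disk $|w|\le2K_1\xi$. Fix $w(0)$ in
this disk, so that $J=O(\xi)$ for all $t\ge0$. Let $\Delta$ now be the
Jacobian determinant of the map $\phi(0)\mapsto\phi(t)$.

In place of the scalar form we take $W=\del w+\eps\av{g\,\del\phi}$, where
$g_k\in\mathbb R^2$ and $g_k(0)=0$. Superscripts will denote components. By
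Eq.~(\ref{var}), $\dot W=(B-\eps\av g\ee^T)W$ provided
\[
\dot g_k=(B+c_k)g_k+c_k\ee-\eps g_k^{(1)}\av g .
\]
As long as $g$ exists, the block triangular argument leading to
Eq.~(\ref{jac}) gives
\begin{equation}
\Delta(t)=\exp\int_0^t\bigl(\eps\av{g^{(1)}}-NX\bigr)\,d\tau .
\label{jac2}
\end{equation}
The substitution $h_k=P_kg_k$ leads to
\[
\dot h_k=Bh_k+c_kP_k\ee+\frac{Jc_k}{P_k}h_k-\eps h_k^{(1)}\av{h/P}.
\]

We compare $h_k$ with $H(\phi_k)$, where $H$ is the periodic solution of
$PH'=BH+P\cos\phi\;\ee$. In the natural angle this equation reads
$\om\,dH/d\psi=BH-\om(dP/d\psi)\ee$. Its solution is
\[
H=\om\sum_{n\ne0}\frac{b^{|n|}e^{in\psi}}{\om_0^2-n^2\om^2+in\gamma\om}
\begin{pmatrix}n^2\om^2\\ in\om\om_0^2\end{pmatrix}.
\]
Since $\om\sum_{n\ge1}b^n=(1+b)/2\le1$, we have $H^{(1)}=O(1)$ and
$H^{(2)}=O(1/\om)$. The differential equation gives the same bounds for the
two components of $H'$. By Eq.~(\ref{natural}), only the harmonics $n=\pm1$ of
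$H$ contribute to the mean of $H^{(1)}/P$ over $\psi$. That mean is
$\Lambda/\eps$, where
\begin{equation}
\Lambda=\frac{\eps\,\om b\,(\om^2-\om_0^2)}{(\om^2-\om_0^2)^2+\gamma^2\om^2}.
\label{Lambda}
\end{equation}
In our unit of time, $-\Lambda$ is exactly the in-phase Floquet exponent of
the averaged system \cite{WiS}. The quantity $\om^2\Lambda/\eps$ is bounded
below by a positive constant for $\om\ge\om_1$.

The difference $d_k=h_k-H(\phi_k)$ starts at $O(1)$ and obeys
\begin{equation}
\dot d_k=Bd_k+JH'(\phi_k)+\frac{Jc_k}{P_k}h_k-\eps h_k^{(1)}\av{h/P}.
\label{deq}
\end{equation}
The last three terms are $O(\xi)(1+\max_j|d_j|)^2$. For small $\eps_0$, the
contraction by $B$ prevents $\max_j|d_j|$ from reaching $1+\max|H|$. Hence
$g$ exists for all $t\ge0$, and $d_k=O(\xi+e^{-at})$.

The time integral of $d_k^{(1)}$ obeys a better bound. Write $f_1\simeq f_2$
if $|\int_0^t(f_1-f_2)|\le K$. Because $h^{(2)}=O(1/\om+\xi+e^{-at})$, the
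second component of Eq.~(\ref{deq}) gives
$\om_0^2d_k^{(1)}\simeq O(\xi/\om+\xi^2)$. Next, $H^{(1)}/P-\Lambda/\eps$ is
$O(1/\om)$ and has zero mean in $\psi$. Its product with
$\dot\psi/\om=1-J/P$ thus has a bounded time integral, so that
$H^{(1)}/P\simeq\Lambda/\eps+O(\xi/\om^2)$. Together these estimates give
\[
g_k^{(1)}=\frac{H^{(1)}(\phi_k)}{P_k}+\frac{d_k^{(1)}}{\om}
+O\Bigl(\frac{|d_k|}{\om^2}\Bigr)
\simeq\frac\Lambda\eps+O\Bigl(\frac{\xi+\xi^2\om}{\om^2}\Bigr).
\]
By (\ref{range}), $\xi^2\om\le\eps_0^2$. We can therefore choose $\eps_0$ so
that the error is at most $\Lambda/(4\eps)$. Equation (\ref{jac2}) then yields
\[
\Delta(t)\ge K^{-1}\bigl(S(t)/S(0)\bigr)^Ne^{3\Lambda t/4}.
\]
Since $S(t)/S(0)\ge e^{-t}$, this implies (\ref{growth}) with the new values
$\theta=\min(1,\Lambda/4)$ and $\sigma=\Lambda/2$.

The map $\phi(0)\mapsto\phi(t)$ is a local diffeomorphism of the torus, hence
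a covering. It is homotopic to the identity, so it is one-to-one. The argument
from (\ref{growth}) to (A) now applies for each $w(0)$ in the disk. Every
solution is in the disk at some integer time, and preimages of null sets
under the flow are null. This proves our second result.

\medskip\noindent
{\bf (B)} {\em Given $\gamma>0$ and $\om_1>\om_0>0$, there is an $\eps_0>0$,
independent of $N$, such that the array synchronizes at rate $\Lambda/2$
whenever $\om\ge\om_1$ and $0<\eps\le\eps_0\sqrt\om$.}
\medskip

Taking $\om_1=\om$ shows that the criterion $\om>\om_0$ of \cite{WiS} gives
almost global synchronization of the unaveraged circuit at weak coupling.
Taking $\om$ large shows that every LRC load synchronizes the array at
sufficiently high bias.

\section{In-phase and incoherent states}
\label{sec:states}

We first identify the final state for an LR load. The in-phase states form an
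invariant cylinder with coordinates $(\phi,J)$. It contains no equilibrium,
since that would require $J=P$ and $\gamma J=\eps P$. Forward orbits are
bounded, so each tends to a periodic orbit by the Poincar\'e--Bendixson
theorem.

Consider any such periodic orbit, and let $X_0$ be the mean of $\cos\phi$
over its period. Within the cylinder its Floquet exponents are $0$ and
$-\gamma-X_0$. The other $N-1$ exponents equal $-X_0$. On this orbit all the
$z_k$ are equal, and the covector $(\eps z,1)\exp\int_0^t\mu$ solves the
adjoint of the planar linearization. Its growth rate must therefore be $0$ or
$\gamma+X_0$. By (\ref{cone}), this rate is the time average of $\mu$ and is
positive. Hence it equals $\gamma+X_0$, and Eq.~(\ref{sigma}) gives
$(1-\eps/\gamma)X_0\ge\sigma$. The transverse exponents thus satisfy
\begin{equation}
\lambda_{\rm in\text{-}phase}=-X_0\le-\gamma\sigma/\nu<0 .
\end{equation}

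Every periodic orbit in the cylinder is therefore attracting. Their basins
are disjoint open sets covering a connected surface, so there is just one
such orbit. It is globally asymptotically stable in the cylinder, and hence
is the only nonempty compact invariant set there. The limit set of any
solution with $D\to0$ is such a set. Combining this with (A) gives the
following.

\medskip\noindent
{\bf (C)} {\em For an LR load with any $L,R>0$, any $I_b>I_c$ and any
$N\ge2$, there is exactly one in-phase periodic orbit. It is linearly stable
and attracts almost every initial condition.}
\medskip

Now take a periodic solution with distinct phases, such as a splay state or a
generic member of the incoherent manifold of \cite{WaS}. Along it $S$ is
periodic, so (\ref{growth}) says that a minor of the linearized flow grows
exponentially. This is impossible if all Floquet multipliers lie in the closed
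unit disk. Hence, {\em under the hypotheses of} (A) {\em or} (B), {\em every
periodic solution with distinct phases is linearly unstable.} This agrees with
the $N=\infty$ criterion for instability of the splay state
\cite{SM,WiS},
\[
\om_0^2<\om^2+(\eps/\gamma)\,\om b .
\]
Our conclusion covers a smaller parameter region, but it applies at every
finite $N$ and to all such periodic solutions.

We turn to capacitive loads. Below, an overbar denotes the time average over
$[0,t]$. Since $S$ is bounded above, Eq.~(\ref{Sdot}) shows that every
solution with distinct phases satisfies
\begin{equation}
\liminf_{t\to\infty}\overline X\ge0 .
\label{Xpos}
\end{equation}
To include $L=0$, put $\ell=1/\eps$, $\rho=\nu/\eps=R/(NR_J)$,
$\chi=\om_0^2/\eps=1/(NR_JC\om_c)$ and $u=U/\eps$. The load equations become
\begin{equation}
\ell\dot J+\rho J+u=V=\alpha-Y-J,\qquad \dot u=\chi J .
\label{RC}
\end{equation}
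Fix $\alpha>1$, $\rho\ge0$ and $\chi>0$, and let $\ell\ge0$ be small. The
following estimates hold for large $t$, with implied constants depending only
on $\alpha,\rho,\chi$.

We have $J=O(1)$. For $\ell>0$ this is Eq.~(\ref{Jbound}), since
$\gamma>2\om_0$ for small $\ell$. For $\ell=0$ it holds because $u$ relaxes
toward $\av P$. Differentiating Eq.~(\ref{RC}) gives
$\ell\ddot J+(1+\rho)\dot J=-\chi J-\dot Y=O(1)$, so $\dot J=O(1)$ as well.
With $y=u+\rho J$, it follows that
\[
\frac{1+\rho}{\chi}\dot u+u=\av P+O(\ell),\quad
y=\frac{u+\rho\av P}{1+\rho}+O(\ell),\quad V=y+O(\ell).
\]
For small $\ell$, then, $u$, $y$ and $V$ eventually lie in
$[(\alpha-1)/2,\alpha+2]$.

Since $\dot\phi_k=V-(\sin\phi_k-Y)$, and $D$ is the sum of the variances of
$\cos\phi_k$ and $\sin\phi_k$,
\begin{equation}
\dot Y=XV+O(D),\qquad \dot X=-YV+O(D).
\label{XY}
\end{equation}
The bounded function $\Phi=\int_0^Jds/(u+\rho s)$ has derivative
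$\dot\Phi=\dot J/y-\chi J^2/(uy)$. Using $\dot Y=-\dot V-\dot J$ in
Eq.~(\ref{XY}), we find
\[
X=-\frac{d}{dt}(\log V+\Phi)-\frac{\chi J^2}{uy}+O(\ell+D).
\]
By (\ref{Xpos}), $\overline{J^2}\le O(\ell+\overline D)+o(1)$.

However, a coherent array must drive a current through the load.
Equation (\ref{XY}) gives $V=d(XY)/dt-2Y\dot X+O(D)$. Here
$Y=\alpha-u+O(|J|+\ell)$, and
$(\alpha-u)\dot X=d[(\alpha-u)X]/dt+\chi JX$. Averaging gives
\[
\frac{\alpha-1}{2}\le O\bigl(\overline{|J|}+\ell+\overline D\bigr)+o(1)
\le O\Bigl(\sqrt{\ell+\overline D}\Bigr)+o(1).
\]
Thus $\ell+\overline D$ is eventually bounded below by a positive constant,
which proves the following converse.

\medskip\noindent
{\bf (D)} {\em Given $\alpha>1$, $\rho\ge0$ and $\chi>0$, there are
$\ell_0,D_0>0$, independent of $N$, such that for $0\le\ell\le\ell_0$ every
solution with distinct phases has $\liminf\overline D\ge D_0$. In particular,
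no resistor-capacitor load brings distinct phases into synchrony.}
\medskip

For completeness, ordinary averaging combined with (\ref{Xpos}) shows that
the threshold $\om=\om_0$ in (B) is sharp as $\eps\to0$. Fix $\alpha$,
$\gamma$ and $\om_0>\om$. The bound (\ref{wbound}) did not use $\om>\om_0$, so
eventually $J=O(\eps)$ and $\dot\psi_k=\om+O(\eps)$. Let $\Theta(\psi)$ be the
periodic solution of $\om\,d\Theta/d\psi=B\Theta+(P-\om)\ee$. Then
$w-\eps\av\Theta$ obeys the stable load equation with forcing $O(\eps^2)$.
Hence, for large $t$,
\[
X+\frac{d}{dt}\av{\log P}=\frac J\om\av{\sin\psi}
=\frac\eps\om\av{\Theta^{(1)}}\av{\sin\psi}+O(\eps^2).
\]
The coefficient of $e^{i\psi}$ in $\Theta^{(1)}$ is
$i\om^2b/(\om_0^2-\om^2+i\gamma\om)$. Over each interval of length $2\pi/\om$
the angles rotate uniformly up to $O(\eps)$, so the right side averages to
$\Lambda|\av{e^{i\psi}}|^2+O(\eps^2)$. Now $\Lambda/\eps$ is a negative
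constant. By (\ref{Xpos}), the long-time average of $|\av{e^{i\psi}}|^2$ is
$O(\eps)$ for every solution with distinct phases, uniformly in $N$.

\section{Discussion}

The rule that inductive loads synchronize an array, and capacitive loads do
not, was obtained by perturbation theory \cite{Jain,WiS}. Results (C) and (D)
show that for LR and RC loads it holds in the exact equations, globally and at
every coupling strength. Results (A) and (B) carry the synchronizing half of
the rule to LRC loads. The inductance in (C) may be arbitrarily small but
cannot be zero. A purely resistive array is reversible, and its in-phase
oscillation is not attracting \cite{Tsang}.

The proof has a simple interpretation. In the variables $\phi_k$ and
$J/\eps-\av\phi$, all off-diagonal entries of the linearization for an LR load
are negative. The circuit is thus a competitive system in the sense of Hirsch
\cite{Hirsch}, which explains the positivity in (\ref{cone}). It has one most
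strongly damped mode, with decay rate $\mu$. Replacing each $\cos\phi_k$ by
zero would make this rate $\gamma$. The oscillation of the junctions raises
it, in keeping with the known principle that time dependence increases a
principal eigenvalue \cite{HSV}. The total contraction is fixed by the trace,
so the extra damping of this mode must be balanced by expansion in the other
directions. By (\ref{weight}), the only place with room for that expansion is
the neighborhood of the in-phase states.

Some questions remain open. The explicit rate in Eq.~(\ref{sigma}) comes from
crude bounds, and condition (\ref{cond}) accordingly asks for a very large
capacitor. We have not decided whether $\om>\om_0$ suffices for almost global
synchronization at every coupling strength. Our arguments also use identical
junctions of zero capacitance. With junction capacitance, numerical work shows
that the in-phase state can coexist with other attractors \cite{WaSw}.

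\end{document}
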